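\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\tr}{\triangleright}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\newcommand{\rk}{\underline{\rm dim}}
\newcommand{\yd}{{}_H^H{\mathcal YD}}
\newcommand{\mo}{_{\langle -1\rangle}}
\newcommand{\ze}{_{\langle 0\rangle}}
\newcommand{\by}[1]{\stackrel{(\ref{#1})}{=}}

\begin{document}
\title[The rank of the double via partial traces]{The representation-theoretic
rank of the double of a quasi-Hopf algebra via partial traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

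\begin{abstract}
We give a short proof of the formulas of Bulacu and Torrecillas for the
representation-theoretic rank of a finite dimensional quasi-Hopf algebra $H$ and
of its quantum double $D(H)$. Both ranks are found by evaluating a partial trace
on an integral of $H$.
\end{abstract}
\maketitle

\section{Introduction}

The finite dimensional modules over a quasi-triangular quasi-Hopf algebra form a
rigid braided category. In such a category coevaluation, braiding and evaluation
compose to a scalar $\rk(M)$, the representation-theoretic rank of the object
$M$. The quantum double $D(H)$ has two distinguished modules, the regular one and
the Schr\"odinger representation on $H$. For a finite dimensional Hopf algebra
$H$, Majid \cite{m2} found that both have rank $\Tr(S^2)$, and Radford's trace
formula \cite{r} expresses this number through integrals.

Bulacu and Torrecillas extended these results to every finite dimensional
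quasi-Hopf algebra $H$ over any field
\cite[Propositions 4.3, 4.5 and Theorem 5.2]{bt}; see also
\cite[Chapter 12]{book}. Put
\[
\theta :H\to H,\qquad \theta(h)=S^{-2}\bigl(S(\beta)\alpha h\beta S(\alpha)\bigr).
\]
Their theorem states that
\begin{equation}\label{main}
\rk(H)=\rk(D(H))=\Tr(\theta)=\va(r)\lambda(S^{-1}(\alpha)\beta)
\end{equation}
for a left cointegral $\lambda$ and a right integral $r$ with $\lambda(r)=1$.
They first obtain closed forms for the Schr\"odinger action and for the Drinfeld
element of $D(H)$. Each rank is then reduced to $\Tr(\theta)$ by its own long
computation with the reassociator.

Our purpose is to prove (\ref{main}), in the same generality, without these
computations. The Schr\"odinger representation is an algebra $H_0$ in the
category of $D(H)$-modules, with unit $\beta$. It acts on itself, and it acts on
$D(H)^*$ by convolution. In either case a partial trace of the action is a
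$D(H)$-linear map $\tau:H_0\to k$, and the rank we want is $\tau(\beta)$. We
evaluate $\tau$ on $r$ instead. An integral absorbs the reassociators, and
$\tau(r)=\va(r)$ follows in a few lines. This value alone forces
$\tau(\beta)=\Tr(\theta)$. We need no formula for the multiplication, the antipode
or the Drinfeld element of $D(H)$, and the $3$-cocycle condition enters only
through the standard facts that we recall.

Several ingredients have a history. For Hopf algebras, the fact that traces of
multiplication operators twisted by $S^2$ give an integral goes back to Larson
and Radford \cite{lr,r}. A quasi-Hopf construction of integrals by traces is due
to Panaite and Van Oystaeyen \cite{pv}, and it appears in \cite{bt} at the end of
the computation of $\rk(D(H))$. Bulacu and Caenepeel \cite{bc2} showed that the
cointegral condition can be tested on a single integral. Shimizu and Wakui
\cite{sw} studied the Schr\"odinger module of a Hopf algebra by means of partial
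braided traces. Closest to our approach is Shimizu's trace formula
\cite[\S 5.4]{sh2} for the adjoint algebra of a unimodular finite tensor
category. Shibata and Shimizu \cite{ss} identified this algebra with $H_0$ and
described its categorical cointegrals by cointegrals on $H$. Those results rest on
the central Hopf monad and on structure theorems for quasi-Hopf bimodules, and the
trace formula concerns $H_0$ in the unimodular case. The argument below uses none
of the results just mentioned. It covers both modules, with no assumption of
unimodularity.

Section \ref{se:2} collects definitions and background, all of it older than
\cite{bt}. In Section \ref{se:3} we read off the last equality of (\ref{main})
from the definition of a cointegral. In Section \ref{se:4} we study the
$D(H)$-linear maps $H_0\to k$, and in Section \ref{se:5} we construct the two
partial traces and deduce the theorem.

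\section{Preliminaries}\label{se:2}
\subsection{Quasi-Hopf algebras}
Throughout, $k$ is a field and $(H,\Delta,\va,\Phi,S,\alpha,\beta)$ is a finite
dimensional quasi-Hopf algebra over $k$ in the sense of Drinfeld \cite{d}. Our
notation is that of \cite{bt}. With summation understood, we write
\[
\Delta(h)=h_1\ot h_2,\quad \Phi=X^1\ot X^2\ot X^3=Y^1\ot Y^2\ot Y^3,\quad
\Phi^{-1}=x^1\ot x^2\ot x^3,
\]
where $(id\ot\Delta)(\Delta(h))=\Phi(\Delta\ot id)(\Delta(h))\Phi^{-1}$. The
antipode axioms are
\begin{gather}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\label{q5}\\
X^1\beta S(X^2)\alpha X^3=1,\qquad S(x^1)\alpha x^2\beta S(x^3)=1.\label{q6}
\end{gather}
In finite dimension the antipode is bijective \cite{bc1}. We have
$\va\circ S=\va$, and we normalize $\va(\alpha)=\va(\beta)=1$. The Drinfeld twist
$f=f^1\ot f^2$ and its inverse $f^{-1}=g^1\ot g^2$ satisfy
\begin{gather}
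\Delta(S(h))f^{-1}=f^{-1}(S(h_2)\ot S(h_1)),\label{ca}\\
g^1S(g^2\alpha)=\beta,\qquad S(\beta f^1)f^2=\alpha.\label{fg}
\end{gather}
The elements
\begin{gather*}
p_R=p^1\ot p^2=x^1\ot x^2\beta S(x^3),\qquad
q_R=q^1\ot q^2=X^1\ot S^{-1}(\alpha X^3)X^2,\\
q_L=\tilde q^1\ot\tilde q^2=S(x^1)\alpha x^2\ot x^3
\end{gather*}
of Hausser and Nill \cite{hn1,hn2} satisfy
\begin{align}
\Delta(h_1)p_R(1\ot S(h_2))&=p_R(h\ot 1),&
\Delta(q^1)p_R(1\ot S(q^2))&=1\ot 1,\label{p}\\
(1\ot S^{-1}(h_2))q_R\Delta(h_1)&=(h\ot 1)q_R,&
(1\ot S^{-1}(p^2))q_R\Delta(p^1)&=1\ot 1.\label{q}
\end{align}
All these identities are listed in \cite[\S 2]{bc2}. Applying $\va$ to any one
leg of $\Phi^{\pm1}$ or $f^{\pm1}$ gives the unit. We use this without comment,
together with its consequences
\[
\va(p^1)p^2=\beta,\qquad \va(q^1)q^2=S^{-1}(\alpha),\qquad
\va(p^2)p^1=\va(\tilde q^1)\tilde q^2=1.
\]

\subsection{Integrals and cointegrals}
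An element $r\in H$ is a right integral if $rh=\va(h)r$ for all $h\in H$. Left
integrals are defined symmetrically, and $S^{\pm1}$ interchanges the two kinds.
Each kind forms a one-dimensional ideal \cite{hn3,bc1}. In particular $Hr=kr$, and
there is an algebra map $\mu:H\to k$ with $th=\mu(h)t$ for all left integrals $t$.
Set
\[
U=U^1\ot U^2=g^1S(q^2)\ot g^2S(q^1),\qquad
V=V^1\ot V^2=S^{-1}(f^2p^2)\ot S^{-1}(f^1p^1).
\]
A left cointegral is a functional $\lambda\in H^*$ such that
\begin{equation}\label{coint}
\lambda(V^2h_2U^2)V^1h_1U^1=\mu(x^1)\lambda(hS(x^2))x^3\qquad (h\in H).
\end{equation}
Left cointegrals form a one-dimensional space, and the non-zero ones are
non-degenerate \cite{hn3}, \cite[\S 3]{bc2}. Hence they do not vanish on the ideal
of right integrals. For the rest of the paper we fix any left cointegral $\lambda$
and right integral $r$ with $\lambda(r)=1$, and we let $t$ be the left integral
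$S^{-1}(r)$.

By Panaite's Maschke theorem \cite{p}, $H$ is semisimple exactly when
$\va(r)\ne0$. As in \cite{bt}, $H$ is called cosemisimple if some left cointegral
takes the value $1$ on $S^{-1}(\alpha)\beta$, that is, if
$\lambda(S^{-1}(\alpha)\beta)\ne0$.

\subsection{The quantum double and Yetter-Drinfeld modules}
For $\varphi\in H^*$ we write $(h\rh\varphi\lh h')(y)=\varphi(h'yh)$ and
$\varphi(hy)=\varphi_1(h)\varphi_2(y)$. The quantum double
$D=D(H)=H^*\bowtie H$ of \cite{hn1,hn2} is a quasi-triangular quasi-Hopf algebra
on the space $H^*\ot H$. We identify $H$ with its quasi-Hopf subalgebra
$\va\bowtie H$. Thus $D$ has the same $\Phi$, $\alpha$, $\beta$ as $H$, and its
antipode $S_D$ extends $S$. Its comultiplication, counit and $R$-matrix are
\begin{align}
\Delta_D(\varphi\bowtie h)&=X^1Y^1
\bigl(p^1_1x^1\rh\varphi_2\lh Y^2S^{-1}(p^2)\bowtie p^1_2x^2h_1\bigr)\notag\\
&\qquad\ot\bigl(X^2_1\rh\varphi_1\lh S^{-1}(X^3)\bowtie X^2_2Y^3x^3h_2\bigr),
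\label{cd}\\
\va_D(\varphi\bowtie h)&=\va(h)\varphi(S^{-1}(\alpha)),\label{ed}\\
R=R^1\ot R^2&=\sum_iS^{-1}(p^2)e_ip^1_1\ot(e^i\bowtie p^1_2),\label{rd}
\end{align}
where $\{e_i\}$ and $\{e^i\}$ are dual bases of $H$ and $H^*$. Note that
$R\in H\ot D$ and $\va(R^1)R^2=1$.

Let $\yd$ be the monoidal category of left Yetter-Drinfeld modules \cite{m1}. Its
objects are left $H$-modules $M$ with a compatible coaction
$m\mapsto m\mo\ot m\ze\in H\ot M$, and its morphisms preserve action and coaction.
The unit object is $k$, with coaction $1\mapsto 1\ot1$. For $M\in\yd$ put
\begin{gather}
m_{(0)}\ot m_{(1)}=\tilde q^2_1X^2\cdot(p^1\cdot m)\ze\ot
\tilde q^2_2X^3S^{-1}\bigl(\tilde q^1X^1(p^1\cdot m)\mo p^2\bigr),\label{lr}\\
(\varphi\bowtie h)\bullet m=
\varphi\bigl(q^2(h\cdot m)_{(1)}\bigr)\,q^1\cdot(h\cdot m)_{(0)}.\label{act}
\end{gather}
Then $\bullet$ is an action of $D$ extending that of $H$. This defines a strict
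monoidal isomorphism from $\yd$ to the category of left $D$-modules, which is the
identity on morphisms. See \cite{bcp} for (\ref{lr}), \cite{hn2,bpv} for
(\ref{act}), and \cite{book} for a complete account.

\section{The trace formula}\label{se:3}

For a Hopf algebra, the defining equation of $\lambda$ evaluated at $r$ gives
$h=\lambda(r_2S(h))r_1$, and this computes every trace on $H$. In the quasi-Hopf
case we replace $\Delta(r)$ by
\[
r'\ot r'':=\Delta(r)U.
\]
The following identities, and the dual bases that they provide, are familiar from
the integral theory of \cite{hn3,bc1}. We include the short proofs.

\begin{lemma}\label{le:r}
For all $h\in H$,
\begin{equation}\label{r}
r'h\ot r''=r'\ot r''S(h),\qquad r'\beta\ot r''=r_1g^1\ot r_2g^2.
\end{equation}
\end{lemma}
\begin{proof}
Multiplying the two equations (\ref{q}) on the right by $\Delta(t)$ gives
\[
q^1t_1\ot S^{-1}(h)q^2t_2=hq^1t_1\ot q^2t_2,\qquad
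q^1t_1\ot S^{-1}(\beta)q^2t_2=t_1\ot t_2.
\]
Now apply the map $a\ot b\mapsto f^{-1}(S(b)\ot S(a))$. By (\ref{ca}) it sends
$q_R\Delta(t)$ to $r'\ot r''$ and $\Delta(t)$ to $\Delta(r)f^{-1}$.
\end{proof}

The next lemma will be applied here with $W=V$, and in Section \ref{se:4} with
$W=q_R$.

\begin{lemma}\label{le:tr}
Let $W=W^1\ot W^2$ be $V$ or $q_R$. Suppose that $\psi\in H^*$ and $c\in k$
satisfy $\psi(W^2r'')W^1r'=c1$. Then, for all $h\in H$ and all linear maps
$\chi:H\to H$,
\begin{gather}
ch=\psi(W^2r''S(h))W^1r',\label{db}\\
c\,\Tr(\chi)=\psi\bigl(W^2r''S(\chi(W^1r'))\bigr),\label{chi}\\
c\,\Tr(\theta)=\va(r)\psi(S^{-1}(\alpha)\beta).\label{th}
\end{gather}
\end{lemma}
\begin{proof}
Multiply the hypothesis on the right by $h$ and use (\ref{r}). This gives
(\ref{db}), and applying $\chi$ and taking the trace gives (\ref{chi}).

Since $S(\theta(y))=\alpha S^{-1}(y\beta)S^{-1}(\alpha)\beta$, it follows that
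$c\,\Tr(\theta)=\psi(zS^{-1}(\alpha)\beta)$, where
$z=W^2r''\alpha S^{-1}(W^1r'\beta)$. We have
\[
S(z)=W^1r'\beta S(W^2r''\alpha)\by{r}W^1r_1g^1S(g^2\alpha)S(r_2)S(W^2)
\stackrel{(\ref{fg}),(\ref{q5})}{=}\va(r)W^1\beta S(W^2).
\]
Finally, $q^1\beta S(q^2)=1$ by (\ref{q6}), and
\[
S\bigl(V^1\beta S(V^2)\bigr)=S(p^1)S(\beta f^1)f^2p^2\by{fg}S(p^1)\alpha p^2\by{q6}1.
\]
So $z=\va(r)1$ in both cases.
\end{proof}

\begin{proposition}\label{pr:tr}
Every linear map $\chi:H\to H$ has trace
$\lambda\bigl(V^2r''S(\chi(V^1r'))\bigr)$, and
$\Tr(\theta)=\va(r)\lambda(S^{-1}(\alpha)\beta)$.
\end{proposition}
\begin{proof}
For $h=r$, equation (\ref{coint}) reads $\lambda(V^2r'')V^1r'=1$. So Lemma
\ref{le:tr} applies with $(W,\psi,c)=(V,\lambda,1)$.
\end{proof}

\section{Invariant functionals on the Schr\"odinger representation}\label{se:4}

By \cite{bpv2,bn}, the space $H$ is an algebra $H_0$ in $\yd$, with unit $\beta$
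and with multiplication, action and coaction
\begin{align}
h\circ y&=X^1hS(x^1X^2)\alpha x^2X^3_1yS(x^3X^3_2),\qquad
h\tr y=h_1yS(h_2),\label{mult}\\
h\mo\ot h\ze&=X^1Y^1_1h_1g^1S(q^2Y^2_2)Y^3\ot X^2Y^1_2h_2g^2S(X^3q^1Y^2_1)\notag\\
&\by{ca}(X^1\ot X^2)\Delta(Y^1hS(Y^2))U(Y^3\ot S(X^3)).\notag
\end{align}
The Schr\"odinger representation is, by definition, the $D$-module $(H_0,\bullet)$
given by (\ref{lr}) and (\ref{act}). Thus the multiplication $H_0\ot H_0\to H_0$
is $D$-linear, and $d\bullet\beta=\va_D(d)\beta$ for $d\in D$. The counit
$\va:H_0\to k$ is $H$-linear. On our right integral the coaction becomes
\begin{equation}\label{cor}
r\mo\ot r\ze=X^1r'\ot X^2r''S(X^3).
\end{equation}

For a Hopf algebra, a $D$-linear map $H_0\to k$ is in particular a cointegral, so
it is determined by its value on $r$. General descriptions of such maps can be
found in \cite{sh1,ss}. We need only one consequence, and we prove it directly.
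First we pass from an $H$-linear functional to a twisted trace.

\begin{lemma}\label{le:psi}
Let $\tau:H_0\to k$ be $H$-linear, and put $\psi(y)=\tau(p^1yS(p^2))$. Then, for
all $h,y\in H$,
\begin{equation}\label{psi}
\psi(hy)=\psi(yS^2(h)),\qquad \tau(y)=\psi(S^{-1}(\alpha)y).
\end{equation}
\end{lemma}
\begin{proof}
The two equations (\ref{p}) give, respectively,
\begin{align*}
\psi(hy)&=\tau\bigl(h_1\tr(p^1yS^2(h_2)S(p^2))\bigr)=\psi(yS^2(h)),\\
\tau(y)&=\tau\bigl(q^1\tr(p^1yS^2(q^2)S(p^2))\bigr)=\psi(yS(\alpha))
=\psi(S^{-1}(\alpha)y).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pr:key}
Let $\tau:H_0\to k$ be $D$-linear. If $\tau(r)=\va(r)$, then
$\tau(\beta)=\Tr(\theta)$. The hypothesis $\tau(r)=\va(r)$ holds automatically if
$r$ is not a two-sided integral.
\end{proposition}
\begin{proof}
Since $h\tr r=hr$, the line $kr$ is an $H$-submodule of $H_0$. If $r$ is not
two-sided, this submodule is non-trivial, so the $H$-linear maps $\tau$ and $\va$
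both vanish on it. This proves the last assertion.

Now assume $\tau(r)=\va(r)$, and let $\psi$ be as in Lemma \ref{le:psi}. Since
$\tau$ is a morphism in $\yd$,
\begin{align*}
\va(r)1=\tau(r\ze)r\mo&\by{cor}\tau(X^2r''S(X^3))X^1r'\\
&\by{psi}\psi(S^{-1}(\alpha X^3)X^2r'')X^1r'=\psi(q^2r'')q^1r'.
\end{align*}
So Lemma \ref{le:tr} applies to $(q_R,\psi,\va(r))$. By (\ref{th}) and
(\ref{psi}) we get $\va(r)\Tr(\theta)=\va(r)\tau(\beta)$, which settles the case
$\va(r)\ne0$.

If $\va(r)=0$, then $\Tr(\theta)=0$ by Proposition \ref{pr:tr}, and we show that
$\tau=0$. The subspace $I=\{y\in H\mid\psi(yH)=0\}$ is a left ideal by
(\ref{psi}). Equation (\ref{db}) for $(q_R,\psi,0)$ says that
$q_R\Delta(r)U\in H\ot I$. As $Hr=kr$, also
\[
V^1r'\ot V^2r''\by{q}V(1\ot S^{-1}(p^2))q_R\Delta(p^1r)U\in H\ot I.
\]
But (\ref{db}) for $(V,\lambda,1)$ shows that this tensor has rank $\dim H$. Hence
$I=H$, so $\psi=0$ and $\tau=0$.
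\end{proof}

\section{The representation-theoretic rank}\label{se:5}

Let $M$ be a finite dimensional left $D$-module, and let $\{m_i\}$, $\{m^i\}$ be
dual bases of $M$ and $M^*$. Then $D$ acts on $M^*$ by
$(d\cdot\xi)(m)=\xi(S_D(d)\cdot m)$. Coevaluation, braiding and evaluation are the
$D$-linear maps
\begin{gather*}
\coev(1)=\sum_i\beta\cdot m_i\ot m^i,\qquad
c_{M,M^*}(m\ot\xi)=R^2\cdot\xi\ot R^1\cdot m,\\
\ev(\xi\ot m)=\xi(\alpha\cdot m).
\end{gather*}
By definition $\rk(M)=\omega(\coev(1))$, where
\[
\omega=\ev\circ c_{M,M^*}:M\ot M^*\to k,\qquad
\omega(m\ot\xi)=\xi\bigl(S_D(R^2)\alpha R^1\cdot m\bigr).
\]
We write $\rk(H)$ for the rank of $H_0$, and $\rk(D(H))$ for the rank of the left
regular $D$-module.

Call $a\in H_0$ \emph{$H$-invariant} if $h\tr a=\va(h)a$ for all $h\in H$. The
unit $\beta$ is $H$-invariant, and so is every two-sided integral. The
reassociator of $D$ lies in $H\ot H\ot H$. Therefore \emph{an associativity
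constraint acts as the identity on a triple tensor one of whose factors is
$H$-invariant}. We will evaluate our partial traces only on such elements.

\subsection{The rank of $H$}
Here we take the partial trace of the multiplication of $H_0$.

\begin{proposition}\label{pr:H}
$\rk(H)=\Tr(\theta)$.
\end{proposition}
\begin{proof}
Let $\tau$ be the $D$-linear map
\[
H_0\xrightarrow{id\ot\coev}H_0\ot(H_0\ot H_0^*)\xrightarrow{\Phi^{-1}}
(H_0\ot H_0)\ot H_0^*\xrightarrow{\circ\,\ot\, id}H_0\ot H_0^*
\xrightarrow{\omega}k.
\]
For $H$-invariant $a$ we have
$\tau(a)=\sum_i\omega\bigl(a\circ(\beta\tr e_i)\ot e^i\bigr)$. In particular
$\tau(\beta)=\rk(H)$.

By Proposition \ref{pr:key}, it remains to check $\tau(r)=\va(r)$ when $r$ is
two-sided. Equation (\ref{mult}) gives $r\circ y=\va(y)r$. Since $R\in H\ot D$ and
$\va(R^1)R^2=1$, we obtain
\[
\tau(r)=\omega(r\ot\va)=\va\bigl(S_D(R^2)\alpha R^1\bullet r\bigr)=\va(r).\qedhere
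\]
\end{proof}

\subsection{The rank of $D(H)$}
We repeat the argument, this time letting $a\in H_0$ act on $D^*$ by convolution
with the functional $d\mapsto\va(d\bullet a)$. This operator is the transpose of
\[
E_a:D\to D,\qquad E_a(d)=\va(d_2\bullet a)d_1,
\]
where $\Delta_D(d)=d_1\ot d_2$. The map $E_a$ is left $H$-linear, because
$\va:H_0\to k$ is. Moreover $E_\beta=id$, because $d\bullet\beta=\va_D(d)\beta$.

\begin{lemma}\label{le:E}
If $r$ is two-sided, then $E_r(\varphi\bowtie h)=\varphi(t)h$ for all
$\varphi\in H^*$ and $h\in H$. Consequently $E_r(D)\subseteq H$ and
$R^1\ot E_r(R^2)=t\ot1$.
\end{lemma}
\begin{proof}
Both $r$ and $t=S^{-1}(r)$ are now two-sided, so any element of $H$ multiplying
one of them may be replaced by its counit. From (\ref{cor}), (\ref{lr}) and
(\ref{act}) we get in turn
\begin{gather*}
\va(r\ze)r\mo=r,\qquad
\va(r_{(0)})r_{(1)}=\tilde q^2S^{-1}(\tilde q^1r\beta)=t,\\
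\va\bigl((\varphi\bowtie h)\bullet r\bigr)=\va(h)\varphi(S^{-1}(\alpha)t)
=\va(h)\varphi(t).
\end{gather*}
Apply the last functional to the second tensor factor of (\ref{cd}). Each copy of
$\Phi^{\pm1}$ receives a counit and disappears. Since
$\varphi_1(t)\varphi_2=\varphi(t)\va$, what is left is
\[
E_r(\varphi\bowtie h)=\varphi_1(t)\,
\bigl(p^1_1\rh\varphi_2\lh S^{-1}(p^2)\bowtie p^1_2h\bigr)=\varphi(t)h.
\]
Finally, (\ref{rd}) gives $R^1\ot E_r(R^2)=S^{-1}(p^2)tp^1_1\ot p^1_2=t\ot1$.
\end{proof}

\begin{proposition}\label{pr:D}
$\rk(D(H))=\Tr(\theta)$.
\end{proposition}
\begin{proof}
Let $M$ be $D$ with the action $d\cdot m=mS_D^{-1}(d)$. Then $S_D$ is an
isomorphism from $M$ to the left regular module, and $(d\cdot\xi)(m)=\xi(md)$ for
$\xi\in M^*$. The map $\rho:M^*\ot H_0\to M^*$ given by
$\rho(\xi\ot a)(m)=\xi(E_a(m))$ is $D$-linear, because
\[
\rho(d_1\cdot\xi\ot d_2\bullet a)(m)=\va(m_2d_2\bullet a)\,\xi(m_1d_1)
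=\rho(\xi\ot a)(md).
\]
Let $\tau$ be the $D$-linear map
\[
H_0\xrightarrow{\coev\ot id}(M\ot M^*)\ot H_0\xrightarrow{\Phi}
M\ot(M^*\ot H_0)\xrightarrow{id\ot\rho}M\ot M^*\xrightarrow{\omega}k.
\]
For $H$-invariant $a$, the scalar $\tau(a)$ is the trace of the endomorphism
\[
m\mapsto E_a\bigl(S_D(R^2)\alpha R^1\beta\cdot m\bigr)
=E_a\bigl(mS^{-1}(\alpha R^1\beta)R^2\bigr)
\]
of $D$. Since $E_\beta=id$, we have $\tau(\beta)=\rk(M)=\rk(D(H))$.

Again it remains to check $\tau(r)=\va(r)$ when $r$ is two-sided. By Lemma
\ref{le:E}, for $a=r$ the above endomorphism takes values in $H$, so its trace is
that of its restriction to $H$. This restriction is
\[
h\mapsto hS^{-1}(\alpha R^1\beta)E_r(R^2)=hS^{-1}(\alpha t\beta)=\va(h)S^{-1}(t),
\]
and its trace is $\va(S^{-1}(t))=\va(r)$.
\end{proof}

We have now recovered the theorem of Bulacu and Torrecillas.

\begin{theorem}\label{th:main}
For every finite dimensional quasi-Hopf algebra $H$ over a field, and every left
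cointegral $\lambda$ and right integral $r$ with $\lambda(r)=1$,
\begin{align*}
\rk(H)=\rk(D(H))&=\Tr\bigl(h\mapsto S^{-2}(S(\beta)\alpha h\beta S(\alpha))\bigr)\\
&=\va(r)\lambda(S^{-1}(\alpha)\beta)=\va_D(\beta\rh\lambda\bowtie r).
\end{align*}
This scalar is non-zero precisely when $H$ is semisimple and cosemisimple.
\end{theorem}
\begin{proof}
The equalities are Propositions \ref{pr:H}, \ref{pr:D} and \ref{pr:tr}, and
formula (\ref{ed}). The factor $\va(r)$ is non-zero exactly when $H$ is
semisimple, and the factor $\lambda(S^{-1}(\alpha)\beta)$ exactly when $H$ is
cosemisimple.
\end{proof}

\begin{remark}
The companion formula \cite[Theorem 5.1 ii)]{bt},
\[
\Tr\bigl(h\mapsto\beta S(\alpha)S^2(h)S(\beta)\alpha\bigr)
=\va(r)\lambda(S^{-1}(\alpha)\beta),
\]
follows by reversing the passage to $H^{\rm op}$ made in \cite{bt}. Indeed,
$H^{\rm op}$ has antipode data $(S^{-1},S^{-1}(\beta),S^{-1}(\alpha))$, so the map
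on the left is $\theta$ for $H^{\rm op}$, and we may apply Proposition
\ref{pr:tr} to it. If $H$ is not semisimple, both sides vanish. If it is, then $r$
is two-sided and $S(r)=r$, so the normalization $\lambda(S(r))=1$ used there
agrees with ours. Moreover $\lambda$ is then a left cointegral for $H^{\rm op}$
too, because $\mu=\va$ and passing to $H^{\rm op}$ interchanges $U$ and $V$
\cite{hn3}.
\end{remark}

\end{document}
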